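\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\D}{{\mathrm D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{{\mathcal{S}}}
\newcommand{\Hs}{\dot H}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newenvironment{prf}{\noindent{\bf Proof} }{\hfill\rule{6pt}{6pt}\par\medskip}

\title{A Short Proof of the Full Range of Strichartz Estimates for the Homogeneous Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fang and Wang on the range of
the Strichartz estimates for the homogeneous wave equation. The
estimates are derived from the formula for the Poisson kernel, without
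stationary phase or interpolation theorems. One test function gives
all the necessary conditions, including the failure of
$L^4_tL^\infty_x$ for $n=2$ and of $L^2_tL^\infty_x$ for $n\geq3$.
\end{abstract}

\section{Introduction}

Strichartz estimates are a basic tool for solving semilinear wave
equations with rough data, see e.g.\ \cite{LdSo95}. Their exact range
for the homogeneous equation is now known, but its proof is spread
over several papers, and the boundary cases have been treated one at a
time. The purpose of this paper is to obtain the whole range by a
short and elementary argument.

We write $\Sc$ for the Schwartz class on $\R^n$,
$\hat f(\xi)=\int\e^{-ix\cdot\xi}f(x)\dd x$, and $p(\D)$ for the
Fourier multiplier with symbol $p(|\xi|)$. The $L^p$ norm is
$\|\cdot\|_p$, the inner product of $L^2(\R^n)$ is
$\langle\cdot,\cdot\rangle$, and $\|f\|_{\Hs^b}=\|\D^bf\|_2$. Implicit
constants depend only on $q,r,n$. Throughout, $n\geq2$ and
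$$\sigma=\frac{n-1}{2},\qquad \theta=1-\frac2r,\qquad
b=n\Big(\frac12-\frac1r\Big)-\frac1q\ .$$
The estimate in question is
\begin{equation}\label{Stri}
\|\e^{it\D}f\|_{L^q_tL^r_x}\lesssim\|f\|_{\Hs^b}
\qquad\text{for all }f\in\Sc\ .
\end{equation}

\begin{defi}
The triple $(q,r,n)$ is admissible if $2\leq q,r\leq\infty$ and
$2/q\leq\sigma\theta$.
\end{defi}

For admissible triples with $r<\infty$, \eqref{Stri} is the classical
estimate, see Ginibre and Velo \cite{GiVe95} and Keel and Tao
\cite{KeTa98}. Fang and Wang \cite[Theorem 3]{FaWa06} examined the
side $r=\infty$. They showed that \eqref{Stri} holds for every
admissible triple other than $(\max(2,\frac4{n-1}),\infty,n)$ and
$(\infty,\infty,n)$. Conversely, they showed that it forces
admissibility, $(q,r)\neq(\infty,\infty)$ and $q>\frac4{n-1}$. This
left open $(2,\infty,n)$ with $n\geq4$, where the estimate was
disproved by Guo, Li, Nakanishi and Yan \cite{GLNY18}. We prove the
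combined statement, which is also recorded in
\cite[Theorem 1.1]{CGZ26}.

\begin{thm}\label{main}
Let $n\geq2$ and $0<q,r\leq\infty$.\\
{\rm(I)} If $r=\infty$, then \eqref{Stri} holds if and only if
$\max(2,\frac4{n-1})<q<\infty$.\\
{\rm(II)} If $r<\infty$, then \eqref{Stri} holds if and only if
$(q,r,n)$ is admissible.
\end{thm}

\begin{rem}
An admissible triple with $r<\infty$ has $2/q<\sigma$, that is,
$q>\frac4{n-1}$. So Theorem \ref{main} contains both halves of
\cite[Theorem 3]{FaWa06}. In the valid range $0\leq b<n/2$, and
\eqref{Stri} extends to $\Hs^b$ by density.
\end{rem}

\begin{rem}
The theorem is the union of Propositions \ref{infty}, \ref{nec} and
\ref{finite}. The first two replace everything that is proved for it
in \cite{FaWa06}, together with the counterexamples quoted there. The
third is the classical estimate, which \cite{FaWa06} takes as known.
We prove it as well, endpoint included, so that no dispersive or
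Strichartz estimate is assumed. Each section opens with the earlier
proofs and the ideas we take from them.
\end{rem}

Besides Plancherel's theorem and the inequalities of H\"older,
Minkowski and Young, we use three textbook facts. The first is the
formula for the Poisson kernel \cite[Ch.~III, \S2]{St70}:
\begin{equation}\label{Poisson}
\int_{\R^n}\e^{ix\cdot\xi-z|\xi|}\dd\xi
=\frac{C_n\,z}{(z^2+|x|^2)^{(n+1)/2}}\ ,\qquad z>0\ .
\end{equation}
The second is the Hardy-Littlewood-Sobolev inequality on the line
\cite[Ch.~V, \S1]{St70}: for $a\geq0$,
\begin{equation}\label{HLS}
\iint\frac{a(t)a(t')}{|t-t'|^{2/q}}\dd t\dd t'\lesssim\|a\|_{q'}^2\ ,
\qquad 2<q<\infty\ .
\end{equation}
The third, needed only in Section 4, is the Littlewood-Paley
inequality \cite[\S6.1]{Gr14} in the form
\begin{equation}\label{LP}
\|h\|_r^2\lesssim\sum_{j\in\Z}\|\triangle_jh\|_r^2\ ,\qquad
2\leq r<\infty,\quad h\in L^2\cap L^r\ ,
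\end{equation}
where $\triangle_j$ is the usual smooth projection to
$2^{j-1}\leq|\xi|\leq2^{j+1}$. In duality arguments, $F(t,x)$ always
denotes a bounded measurable function with compact support.

\section{Estimate with $r=\infty$}

We know of the following proofs of the positive part of (I).
\begin{itemize}
\item Klainerman and Machedon \cite{KlMa98} state the estimate and
prove it for $n=3$.
\item Fang and Wang \cite{FaWa06} deduce it from the case $r<\infty$
and a generalized Gagliardo-Nirenberg inequality.
\item Guo, Li, Nakanishi and Yan \cite[\S2]{GLNY18} use $TT^*$ and
\eqref{HLS}. They bound the kernel by summing frequency localized
dispersive estimates, which rest on stationary phase.
\end{itemize}
We keep the $TT^*$ scheme of \cite{GLNY18}, but read the decay
directly from \eqref{Poisson}. Continuing the Poisson kernel to
complex time is a classical way to reach the wave kernel
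\cite[Ch.~3]{Ta11}, and it has been used for dispersive estimates on
symmetric spaces, see \cite{AnZh20}.

\begin{lem}\label{decay}
For $s>0$, $t\in\R$ and $h\in L^1\cap L^2$,
$$\|\e^{(it-s)\D}h\|_\infty\lesssim
s^{-n}\min(1,s/|t|)^{\sigma}\,\|h\|_1\ .$$
\end{lem}
\begin{prf}
If $\operatorname{Re}z>0$, then $z^2+|x|^2\notin(-\infty,0]$. So both
sides of \eqref{Poisson} are holomorphic in this half-plane, and the
formula holds for $z=s-it$. The two factors of
$$z^2+|x|^2=(z+i|x|)(z-i|x|)$$
have real part $s$ and average $z$. Hence both have modulus at least
$s$, and one has modulus at least $|z|$. The kernel of $\e^{-z\D}$ is
therefore bounded by a constant times
$|z|(s|z|)^{-(n+1)/2}=s^{-n}(s/|z|)^\sigma$.
\end{prf}

\begin{prop}\label{infty}
If $r=\infty$ and $0<2/q<\min(1,\sigma)$, then \eqref{Stri} holds.
\end{prop}
\begin{prf}
Let $g=\int\e^{-it\D}F(t)\dd t$ and $a(t)=\|F(t)\|_1$. By duality it
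suffices to show $\|g\|_{\Hs^{-b}}\lesssim\|a\|_{q'}$. Here
$2b=n-2/q>0$, so
$\Gamma(2b)|\xi|^{-2b}=\int_0^\infty\e^{-s|\xi|}s^{2b-1}\dd s$. By
Tonelli's theorem and Lemma \ref{decay},
\begin{align*}
\|g\|_{\Hs^{-b}}^2
&\simeq\int_0^\infty\langle\e^{-s\D}g,g\rangle\,s^{n-2/q}\frac{\dd s}{s}\\
&\lesssim\iint a(t)a(t')\int_0^\infty
s^{-2/q}\min\Big(1,\frac{s}{|t-t'|}\Big)^{\sigma}\frac{\dd s}{s}\dd t\dd t'\ .
\end{align*}
Since $0<2/q<\sigma$, the inner integral equals $C|t-t'|^{-2/q}$ with
$C<\infty$. Now apply \eqref{HLS}.
\end{prf}

\section{Necessary Conditions}

The necessary conditions were originally found by separate arguments.
\begin{itemize}
\item Translation invariance in time gives $q\geq2$, Knapp's example
gives $2/q\leq\sigma\theta$, and $\Hs^{n/2}\not\subset L^\infty$
excludes $(\infty,\infty,n)$.
\item The triples $(2,\infty,3)$ and $(4,\infty,2)$ are excluded in
\cite{KlMa93} and \cite{FaWa06} by restricting the wave to a light
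ray. The proof in \cite{FaWa06} dualizes the estimate and finds a
divergent integral after a nonlinear change of variables.
\item The triples $(2,\infty,n)$ with $n\geq4$ are excluded in
\cite{GLNY18} by means of L\'evy processes. Gavrus \cite{Ga22} gave a
deterministic proof, by duality along a line of speed greater than one.
\end{itemize}
We borrow these lines and Knapp's boxes. Our observation is that the
usual counterexample to $\Hs^{n/2}\subset L^\infty$ covers all the
cases, once it is cut off to the frequencies that do not oscillate
along the line. One then only has to compute volumes.

\begin{lem}\label{test}
Suppose that \eqref{Stri} holds. Let $v\in\R$, and let
$E\subset\R^n\setminus\{0\}$ be an open set on which
$\big||\xi|-v\xi_1\big|\leq1$. Put
$E^*=\{y:|y\cdot\xi|\leq\frac12\text{ for all }\xi\in E\}$. Then,
uniformly in $v$ and $E$,
\begin{equation}\label{vol}
|E^*|^{2/r}\int_E|\xi|^{-2b}\dd\xi\lesssim1\ ,
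\end{equation}
where the first factor is omitted if $r=\infty$.
\end{lem}
\begin{prf}
Take $\hat f=\chi|\xi|^{-2b}$ with $\chi\in C_c^\infty(E)$ and
$0\leq\chi\leq1$, and put $m=\int\hat f$. Then $f\in\Sc$ and
$\|f\|_{\Hs^b}^2\lesssim m$. Let $e_1=(1,0,\dots,0)$. For
$|t|\leq\frac12$ and $y\in E^*$,
$$(2\pi)^n\operatorname{Re}\,(\e^{it\D}f)(y-vte_1)
=\int\cos\big(y\cdot\xi+t(|\xi|-v\xi_1)\big)\hat f(\xi)\dd\xi
\geq m\cos1\ .$$
So \eqref{Stri} gives $m|E^*|^{1/r}\lesssim m^{1/2}$. (If $r=\infty$,
the point $y=0$ suffices, because $\e^{it\D}f$ is continuous.) Let
$\chi$ increase to the indicator function of $E$.
\end{prf}

\begin{prop}\label{nec}
If \eqref{Stri} holds, then $(q,r,n)$ is admissible. If moreover
$r=\infty$, then $0<2/q<\min(1,\sigma)$.
\end{prop}
\begin{prf}
Write $\xi=(\xi_1,\xi')$, and for $R\geq1$ let
\begin{align*}
A_R&=\{R<\xi_1<2R,\ |\xi'|<R^{1/2}\}\ ,\\
B_R&=\{R<|\xi'|<2R,\ 0<\xi_1-|\xi'|<1/3\}\ .
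\end{align*}
Lemma \ref{test} applies to $A_R$ with $v=1$, since
$0\leq|\xi|-\xi_1\leq|\xi'|^2/(2\xi_1)$ there. It applies to $B_R$
with $v=\sqrt2$, since $|\xi|-\sqrt2\,\xi_1$ vanishes at
$\xi_1=|\xi'|$ and is $3$-Lipschitz in $\xi_1$. On both sets
$|\xi|\simeq R$, and
$$|A_R|\simeq R^{\frac{n+1}2},\qquad |A_R^*|\gtrsim R^{-\frac{n+1}2},\qquad
|B_R|\simeq R^{n-1},\qquad |B_R^*|\gtrsim R^{-n}\ .$$
As $2b=n\theta-2/q$, \eqref{vol} yields
$$R^{2/q-\sigma\theta}\lesssim1\qquad\text{and}\qquad
R^{2/q-1}\lesssim1\ .$$
Letting $R\to\infty$, we get $2/q\leq\min(1,\sigma\theta)$. In
particular $q\geq2$ and $\theta\geq0$, so the triple is admissible.

If $r=\infty$, apply the lemma to the disjoint unions
$\bigcup_{j\geq0}A_{2^j}$ and $\bigcup_{j\geq0}B_{2^j}$, and with
$v=0$ to $\{0<|\xi|<1\}$. It shows that
$$\sum_{j\geq0}2^{j(2/q-\sigma)},\qquad\sum_{j\geq0}2^{j(2/q-1)},\qquad
\int_{|\xi|<1}|\xi|^{2/q-n}\dd\xi$$
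are finite. Hence $2/q<\sigma$, $2/q<1$ and $2/q>0$.
\end{prf}

\begin{rem}
The three strict inequalities thus come from a null, a spacelike and a
timelike line. For $(4,\infty,2)$ the example is a sum of $N$
orthogonal Knapp waves, each of norm about $1$ and of height about $1$
on the same piece of a light ray. The sum has norm about $\sqrt N$ and
height about $N$.
\end{rem}

\section{Classical Case with $r<\infty$}

It remains to prove the following.

\begin{prop}\label{finite}
If $(q,r,n)$ is admissible and $r<\infty$, then \eqref{Stri} holds.
\end{prop}

The usual proof combines stationary phase, the Riesz-Thorin theorem
and \eqref{HLS}, and needs a separate argument at the endpoint $q=2$
\cite{KeTa98}. Hadama \cite{Ha26}, building on \cite{HaTo26}, recently
gave a short proof of the endpoint, including its retarded version. It
splits the time integral into a near and a far part and closes by
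absorbing an operator norm. We use level sets as in \cite{KeTa98}, and
the splitting in Step 3, with its radius, is that of \cite{Ha26}. The
differences are that the direct bound of Step 2 replaces the
absorption, and that one computation covers all $2\leq q<\infty$.

\medskip
\begin{prf}
Put $U(t)=\e^{(it-1/2)\D}$. It suffices to prove
\begin{equation}\label{unit}
\|U(t)f\|_{L^q_tL^r_x}\lesssim\|f\|_2\ .
\end{equation}
Indeed, applying \eqref{unit} to $\e^{\D/2}\triangle_0f$ and rescaling
gives
$\|\e^{it\D}\triangle_jf\|_{L^q_tL^r_x}\lesssim2^{jb}\|\triangle_jf\|_2$.
Since $q\geq2$, \eqref{LP} and the triangle inequality in $L^{q/2}_t$
then give \eqref{Stri}.

For $q=\infty$, \eqref{unit} holds because $U(t)$ is uniformly bounded
from $L^2$ to $L^2\cap L^\infty$. Let $q<\infty$, so that
$0<\theta<1$, and set
$$\alpha=\frac{2}{q\theta}\leq\sigma\ ,\qquad
\delta=\frac\alpha r=\frac\alpha2-\frac1q>0\ .$$
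Lemma \ref{decay} with $s=1$ gives
$\|U(t')U(t)^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-\alpha}$. By
duality, we have to show that
\begin{equation}\label{dual}
\Big\|\int U(t)^*F(t)\dd t\Big\|_2\lesssim\|a\|_{q'}\ ,\qquad
a(t)=\|F(t)\|_{r'}\ .
\end{equation}

{\it Step 1: level sets.} We ignore the times at which $a(t)=0$. For
$k\in\Z$, let $F_k$ be the restriction of $F$ to the set where
$2^{-k\alpha}<|F/a|^{r'}\leq2^{-(k-1)\alpha}$. Put
$m_k(t)=\int|F_k/a|^{r'}\dd x$ and $c_k=a\sqrt{m_k}$. Then
$\sum_km_k=1$, so $\sum_kc_k^2=a^2$ and $am_k\leq c_k$. The level set
at time $t$ has measure $\simeq2^{k\alpha}m_k(t)$, whence
$$\|F_k(t)\|_2\lesssim2^{-k/q}c_k(t)\ ,\qquad
\|F_k(t)\|_1\lesssim2^{k\delta}c_k(t)\ .$$
Therefore $G_k(t)=U(t)^*F_k(t)$ satisfies
\begin{align}
\|G_k(t)\|_2&\lesssim2^{-k/q}c_k(t)\ ,\label{near}\\
|\langle G_k(t),G_l(t')\rangle|&\lesssim
2^{(k+l)\delta}|t-t'|^{-\alpha}c_k(t)c_l(t')\ .\label{far}
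\end{align}
We shall integrate these bounds by Young's inequality
$$\iint K(t-t')c(t)d(t')\dd t\dd t'\leq\|K\|_{q/2}\|c\|_{q'}\|d\|_{q'}\ ,$$
noting that the $L^{q/2}$ norm of $|t|^{-\alpha}$ on $\{|t|>\tau\}$ is
$C\tau^{-2\delta}$.

{\it Step 2: one level.} For every interval $I$,
\begin{equation}\label{one}
\Big\|\int_IG_k(t)\dd t\Big\|_2\lesssim\|c_k\|_{L^{q'}(I)}\ .
\end{equation}
To see this, expand the square, and use \eqref{near} for
$|t-t'|\leq2^k$ and \eqref{far} for $|t-t'|>2^k$. In both cases the
kernel has $L^{q/2}$ norm $\lesssim1$.

{\it Step 3: two levels.} Let $h_k=\int G_k\dd t$ and $k\leq l$. Split
$\langle h_k,h_l\rangle=\iint\langle G_k(t),G_l(t')\rangle\dd t\dd t'$
at $|t-t'|=\tau$. By \eqref{far}, the part $|t-t'|>\tau$ is bounded by
a constant times
$$(2^{k+l}/\tau^2)^{\delta}\,\|c_k\|_{q'}\|c_l\|_{q'}\ .$$
In the other part, integrate first in $t$, and use \eqref{one} for
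$G_k$ and \eqref{near} for $G_l$. This bounds it by a constant times
$$2^{-l/q}\int\|c_k\|_{L^{q'}(t'-\tau,\,t'+\tau)}\,c_l(t')\dd t'
\leq(2\tau/2^l)^{1/q}\,\|c_k\|_{q'}\|c_l\|_{q'}\ ,$$
where we used H\"older's inequality and then Minkowski's
($q\geq q'$). The choice $\tau=2^{(k+3l)/4}$ gives
$$|\langle h_k,h_l\rangle|\lesssim
2^{-\epsilon|k-l|}\|c_k\|_{q'}\|c_l\|_{q'}\ ,\qquad
\epsilon=\min\Big(\frac\delta2,\frac1{4q}\Big)>0\ .$$
Finally, $\sum_kF_k=F$ in $L^1_tL^2_x$ by dominated convergence.
Summing over $k,l$ and using Minkowski's inequality ($q'\leq2$), we
obtain
$$\Big\|\int U(t)^*F(t)\dd t\Big\|_2^2
\lesssim\sum_k\|c_k\|_{q'}^2
\leq\Big\|\Big(\sum_kc_k^2\Big)^{1/2}\Big\|_{q'}^2=\|a\|_{q'}^2\ .$$
This is \eqref{dual}, and the proof of Theorem \ref{main} is complete.
\end{prf}

\end{document}
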